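\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{counter}[thm]{Counterexample}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{nonexa}[thm]{Non-Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\law}[2]{#1\circ #2\Rightarrow #2\circ #1}
\newcommand{\B}[1]{\mathsf{#1}}
\newcommand{\yes}{$\checkmark$}
\newcommand{\no}{$\times$}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title{Sharp No-Go Theorems for Distributive Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether two monads compose through a distributive law is often hard to decide. Zwart and Marsden gave general criteria under which no law $\law ST$ exists. Their idempotence and unitality theorems restrict the equations of both monads, and they leave open 103 of the 256 pairs in the extended Boom hierarchy.

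We prove no-go theorems that need no such restriction on $S$. For a large class of monads $T$, including lists, multisets, finite sets and distributions, a law forces all equations between idempotent terms of $S$ to be satisfiable by projections. If both monads have a unital binary term and $T$ is regular, a law forces $T$ to be a semimodule monad. If $T$ is the list monad, a law forces a monad morphism from $S$ to the maybe monad, and this accounts for every equational obstruction. We show that the restrictions on $T$ cannot simply be deleted. Finally, we decide the whole extended Boom hierarchy: exactly 61 pairs have a law, and four pairs previously recorded as having one do not.
\end{abstract}
\maketitle

\section{Introduction}

Computational effects are usually modelled one at a time, each by its own monad, so a program with two effects calls for a way of composing monads. The standard way is a distributive law of type $\law ST$, which makes $T\circ S$ a monad containing both $S$ and $T$~\cite{Beck}. General constructions of such laws were given by Manes and Mulry~\cite{MM1,MM2}, and more recently by Fujii \emph{et al.}~\cite{Fujii}.

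A law need not exist. The first well-known counterexample, due to Plotkin, concerns distributions and the powerset~\cite{VW}. Klin and Salamanca treated the powerset composed with itself~\cite{KS}, and Salamanca treated lattices~\cite{Sal}. Zwart and Marsden~\cite{ZM} proved three families of general no-go theorems, based on idempotence, on units, and on inverses and absorption. Later work has dealt with the delay monad~\cite{MZ} and with comonads~\cite{KSh}. For the full, infinitary powerset monad, Goncharov \emph{et al.} showed that an accessible functor has a law exactly when it preserves weak pullbacks, and that the law is then unique~\cite{GHNSW}. For classes of finitary monads, the theorems of~\cite{ZM} remain the most general that we know.

The first two families in~\cite{ZM} require some equations to hold in $S$ and others to fail. Typically, a term equal to a variable may not mention a second variable. Conditions of this kind exclude groups and lattices, and they can be destroyed by adding operations or equations to $S$. In this paper we remove them, and determine how far the resulting theorems can be pushed.

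\subsection{Contributions}
\begin{itemize}
\item Section~\ref{sec:idem} strengthens the Plotkin-style theorems. Theorem~\ref{thm:dict} shows that every nontrivial system of equations between idempotent terms of $S$ is an obstruction. It assumes nothing else about $S$, and no commutativity in $T$. Corollary~\ref{cor:dich} turns it into a dichotomy for idempotent $T$.
\item Section~\ref{sec:units} strengthens the ``lacking abides'' theorem. Theorem~\ref{thm:units} needs only a unital term in $S$, and concludes that $T$ is a semimodule monad. Corollary~\ref{cor:iff} gives a necessary and sufficient condition when $S$ is the list monad or a relative of it. Counterexample~\ref{cex} shows that both theorems fail without their conditions on the variables of $T$.
\item Section~\ref{sec:list} finds all equational obstructions when $T$ is the list monad (Theorem~\ref{thm:list}).
\item Section~\ref{sec:boom} decides all 256 pairs of the extended Boom hierarchy (Theorem~\ref{thm:boom}).
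\end{itemize}

\section{Preliminaries}

\subsection{Monads and Distributive Laws}
All monads are finitary monads on $\mathbf{Set}$, and we identify them with their algebraic theories. Elements of $TX$ are called \emph{terms} over $X$, and are taken up to provable equality. All theories are assumed consistent, so that distinct variables are distinct terms. We write $L$, $\mathcal P$ and $(-)_\bot$ for the list, finite powerset and maybe monads.

\begin{thm}[Beck~\cite{Beck}]\label{thm:beck}
There is a distributive law $\law ST$ if and only if, for every $S$-algebra $A$, the set $TA$ can be made an $S$-algebra in such a way that $\eta^T_A$, $\mu^T_A$, and $Tf$ for each homomorphism $f$, are homomorphisms. In that case $T\circ S$ is a monad, and $\eta^TS$ and $T\eta^S$ are monad morphisms.
\end{thm}

A \emph{renaming} is a substitution of variables for variables, not necessarily injective. A term is \emph{idempotent} if renaming all its variables to $x$ gives $x$. For $t\in TX$ and $t'\in TY$, let $t\star t'\in T(X\times Y)$ be obtained from $t$ by replacing each $x$ with a copy of $t'$ in the variables $(x,y)$. If both terms are idempotent, the two projections rename $t\star t'$ to $t$ and to $t'$. The terms \emph{commute} if $t\star t'$ and $t'\star t$ agree after swapping coordinates. The monad is \emph{commutative} if any two of its terms commute.

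\begin{thm}[Manes and Mulry {\cite[Theorem 4.3.4]{MM1}}]\label{thm:mm}
Let $S$ be presented by linear equations, meaning that each variable of an equation occurs exactly once on each side. If $T$ is commutative, there is a law $\law ST$.
\end{thm}

\subsection{Variables and Composite Theories}
A variable is \emph{essential} in $t$ if replacing it by a fresh variable changes $t$. The set of these is written $\var(t)$. Substitutions that agree on $\var(t)$ have the same effect on $t$.

\begin{defi}
A theory is \emph{regular} if the two sides of each of its equations contain the same variables. A term $p\in TK$ is:
\begin{itemize}
\item \emph{tight} if, for every term $t$ and every renaming $f$ into a superset of $K$, the equation $t[f]=p$ implies $f(\var t)\subseteq K$;
\item \emph{diagonal} if $p\star p$ equals $p$ with each $x$ renamed to $(x,x)$.
\end{itemize}
A theory has \emph{tight variables} if the term $x\in T\{x\}$ is tight.
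\end{defi}

In a regular theory, $\var(t)$ is the set of variables occurring in $t$, and every term is tight. For a binary term, diagonality is the equation $p(p(a,b),p(c,d))=p(a,d)$.

\begin{lem}\label{lem:tight}
A theory with a tight idempotent term $p\in TK$ has tight variables.
\end{lem}
\begin{proof}
Suppose $t[f]=y$. Rename $(k,x)$ to $k$ if $f(x)=y$, and to a variable outside $K$ otherwise. This sends $p\star t$ to $p$, so $\var(p\star t)\subseteq K\times f^{-1}(y)$. The second projection renames $p\star t$ to $t$, so $\var(t)\subseteq f^{-1}(y)$.
\end{proof}

Given a law $\law ST$, we calculate in the composite theory $T\circ S$, following~\cite{PS,ZM}. Its terms over $X$ are the $T$-terms over the set $SX$. We call the elements of $SX$ \emph{monomials}. For $u\in T(SX)$, the \emph{monomials of $u$} are its essential variables as a $T$-term, and they form a set $\mon(u)\subseteq SX$. If $u=t[m_j]$ with monomials $m_j$, then $u[\theta]=t[m_j[\theta]]$ for every substitution $\theta$. Hence:
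\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If $\theta$ substitutes monomials for variables, every monomial of $u[\theta]$ is $m[\theta]$ for some $m\in\mon(u)$.
\item\label{M2} If $T$ is regular, then $\mon(u[\theta])=\bigcup_{m\in\mon(u)}\mon(m[\theta])$ for every $\theta$.
\end{enumerate}

Suppose that $T$ is regular and has a distinguished closed term $0$. A set $Z$ of variables \emph{kills} $u$ if $u[0/Z]$ has no monomials. By~\ref{M2}, $Z$ kills $u$ exactly when it kills every monomial of $u$. A term without monomials is fixed by all substitutions, whereas substituting monomials never removes all the monomials of a term. In particular, if a renaming $f$ sends a monomial $m$ to a variable $y$, then $m$ is killed by $f^{-1}(y)$ and not by its complement.

\section{A General Theorem for Idempotent Terms}\label{sec:idem}

Plotkin's argument, as generalized in~\cite{ZM}, examines $v(p(a,b),p(c,d))$ for idempotent terms $v$ of $S$ and $p$ of $T$. Renamings show that certain monomials collapse to variables, and a side condition on $S$ then turns this into a contradiction. Without the side condition there need be no contradiction. We show instead that the pattern of collapses singles out one argument of $v$.

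We consider two properties of $T$:
\begin{itemize}[leftmargin=4em]
\item[(Idem)] $T$ has an idempotent term that is tight and not diagonal.
\item[(Unit)] $T$ is regular, and has a binary term $+$ and a closed term $0$ with $x+0=x=0+x$.
\end{itemize}

\begin{thm}[No-Go Theorem: Idempotent Equations]\label{thm:dict}
Let $T$ satisfy \textup{(Idem)} or \textup{(Unit)}, and suppose there is a law $\law ST$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item One can assign to each idempotent term $s\in SI$, with $I$ finite, a variable $d(s)\in I$, so that $d(x)=x$ and $d(s[r_i/i])=d(r_{d(s)})$ for idempotent terms $r_i\in SJ$.
\item If $S$ has tight variables, then every idempotent term of $S$ is a variable.
\end{enumerate}
\end{thm}

Part (a) says that the idempotent terms of $S$ admit a monad morphism to the identity monad. So if a system of equations is satisfied by idempotent terms of $S$, it is also satisfied by projections. No stronger statement about such systems is possible, since the identity monad has a law with every $T$.

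\begin{rem}[Interpretation of the Hypotheses]
Axioms (P3) and (P6) of~\cite{ZM} imply that $p$ is tight, and axioms (V2), (V5) and (S2) imply that $S$ has tight variables. A diagonal idempotent term cannot be invariant under a fixed-point free permutation $\sigma$. Otherwise $p\star p$ would equal $p$ both in the variables $(x,x)$ and in the disjoint variables $(x,\sigma x)$, making the theory inconsistent. So part (b) contains Theorems 3.6 and 3.13 of~\cite{ZM}. It also contains Theorem 3.15 there, when the universal set consists of all terms and both variables occur in $p$. (That theorem needs some such proviso, as a projection meets its printed hypotheses.)

Axioms (T2) and (T4) of~\cite{ZM} imply regularity: in any equation, substitute the constant for the variables of one side. So part (b) also contains Theorem 4.21 there.
\end{rem}

We first reduce (a) to a statement about renamings, using the composition $\star$ as in Taylor's work on idempotent varieties~\cite{Taylor}.

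\begin{lem}\label{lem:minor}
Suppose $d(s)\in I$ is defined for all idempotent $s\in SI$ with $I$ finite, and $d(s[\rho])=\rho(d(s))$ for all renamings $\rho$. Then \textup{(a)} holds.
\end{lem}
\begin{proof}
Clearly $d(x)=x$, and the two projections give $d(s\star r)=(d(s),d(r))$. Let $I=\{1,\dots,n\}$ and $r=r_1\star\dots\star r_n\in S(J^I)$. The $i$th projection renames $r$ to $r_i$, and evaluation $I\times J^I\to J$ renames $s\star r$ to $s[r_i/i]$. So $d(s[r_i/i])$ is the coordinate of $d(r)$ at $d(s)$, which is $d(r_{d(s)})$.
\end{proof}

\subsection{The Idempotent Case}
\begin{proof}[Proof of Theorem~\ref{thm:dict} under \textup{(Idem)}]
Let $p\in TK$ be the given term, with $K$ finite, and put $q=p\star p$. Both projections $\pi_1,\pi_2\colon K^2\to K$ rename $q$ to $p$. Some $\alpha\in\var(q)$ has $\pi_1\alpha\ne\pi_2\alpha$. Otherwise the renaming $(k,l)\mapsto(k,k)$ would fix $q$, and $p$ would be diagonal.

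For idempotent $s\in SI$, let $E(s)=s\star q\in TS(I\times K^2)$. Each $g\in\{1,2\}^I$ gives a renaming
\[
\theta_g\colon I\times K^2\to K,\qquad (i,\beta)\mapsto\pi_{g(i)}\beta ,
\]
and $E(s)[\theta_g]=s(p,\dots,p)=p$. Since $p$ is tight, $\theta_g$ sends each monomial $m$ of $E(s)$ to a variable $F_m(g)\in K$. Let $\Inf(s)$ be the set of $i\in I$ such that some $F_m$ depends on the coordinate $g(i)$.

\step{Step 1: $\Inf(s[\rho])\subseteq\rho(\Inf(s))$ for every renaming $\rho$.}
We have $E(s[\rho])=E(s)[\rho\times\mathrm{id}]$. By~\ref{M1}, each of its monomials is $m[\rho\times\mathrm{id}]$ for some $m\in\mon E(s)$. The associated function is $g\mapsto F_m(g\circ\rho)$, which depends only on the coordinates in $\rho(\Inf(s))$.

\step{Step 2: if $s[\rho]$ is a variable $y$, then $\Inf(s)\subseteq\rho^{-1}(y)$.}
Put $W=\rho^{-1}(y)$, and let $K'$ be a disjoint copy of $K$. Define $\theta'_g$ like $\theta_g$, but with values in $K'$ when $i\notin W$. Then $E(s)[\theta'_g]$ is $s$ applied to $p$ at the positions in $W$, and to a copy of $p$ at the others. This equals $p$. By tightness, $m[\theta'_g]$ is a variable $k\in K$ for each $m\in\mon E(s)$. Identifying $K'$ with $K$ shows that $k=F_m(g)$. Collapsing $K'$ to one new variable instead shows that $k$ depends only on $g|_W$.

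\step{Step 3: $\Inf(s)$ is a singleton.}
The projection to $K^2$ renames $E(s)$ to $q$, so it renames some monomial $m$ of $E(s)$ to $\alpha$. On the two constant functions $g$, the values of $F_m$ are $\pi_1\alpha\neq\pi_2\alpha$. Hence $F_m$ depends on some coordinate $i_0$, and $i_0\in\Inf(s)$.

The projection $\rho$ to $I$ renames $E(s)$ to the monomial $s$. By Lemma~\ref{lem:tight}, $m[\rho]=s$. In particular $m$ is idempotent. Step 2, applied to the equations $m[\theta_g]=F_m(g)$, shows that every $(i,\beta)\in\Inf(m)$ satisfies
\begin{equation}\label{eq:dict}
F_m(g)=\pi_{g(i)}\beta\quad\text{for all }g.
\end{equation}
This forces $i=i_0$. By Step 1, $\Inf(s)\subseteq\rho(\Inf(m))\subseteq\{i_0\}$.

\smallskip
Let $d(s)$ be the element of $\Inf(s)$. Step 1 and Lemma~\ref{lem:minor} give (a). If $S$ has tight variables, then every $(i,\beta)\in\var(m)$ satisfies~\eqref{eq:dict}. So $\var(s)\subseteq\{i_0\}$, and $s$ is the variable $i_0$ by idempotence. This gives (b).
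\end{proof}

\subsection{The Unital Case}
Here we use decisive sets, as in the ultrafilter proof of Arrow's theorem~\cite{KiSo}, together with the three-part test for ultrafilters of Galvin and Horn~\cite{GH}.

\begin{proof}[Proof of Theorem~\ref{thm:dict} under \textup{(Unit)}]
Let $s$ be idempotent, with variables $x_i$ for $i\in I$, and put $E(s)=s[(a_i+b_i)/x_i]$. Write $a_J=\{a_i: i\in J\}$, and similarly $b_J$. Renaming every $a_i$ to $a$ and every $b_i$ to $b$ sends $E(s)$ to $a+b$. So each monomial of $E(s)$ becomes $a$ or $b$, and is killed by exactly one of $a_I$ and $b_I$.

Call $J\subseteq I$ \emph{decisive} if every monomial of $E(s)$ is killed by $a_J$ or by $b_J$. Then $I$ is decisive and $\emptyset$ is not.

\step{Step 1: two disjoint sets $J,J'$ are not both decisive.}
Substitute $(x_i,0)$ for $(a_i,b_i)$ when $i\in J$, and $(0,x_i)$ otherwise. This sends $E(s)$ to $s$. So the image of some $m_J\in\mon E(s)$ has $s$ as a monomial. Neither $b_J$ nor $a_{J'}$ kills $m_J$. If both sets were decisive, $m_J$ would be killed by $a_J$ and by $b_{J'}$, and hence by both $a_I$ and $b_I$.

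\step{Step 2: if $I=J_1\sqcup J_2\sqcup J_3$, then some $J_c$ is decisive.}
Consider
\[
E'=s[((x_{i1}+x_{i2})+x_{i3})/x_i].
\]
Let $\rho$ send $x_{ie}$ to $x_i$ if $i\in J_e$, and to $0$ otherwise. Then $E'[\rho]=s$, so some $m\in\mon(E')$ has $\mon(m[\rho])=\{s\}$. The renaming $x_{ie}\mapsto y_e$ sends $E'$ to $(y_1+y_2)+y_3$, so it sends $m$ to some $y_c$.

Now consider $E(m)=m[(a_{ie}+b_{ie})/x_{ie}]$. Forgetting the index $i$ renames it to $a_c+b_c$. So each of its monomials is killed by $\{a_{ic}:i\in I\}$ or by $\{b_{ic}:i\in I\}$. Let $\rho'$ send $(a_{ie},b_{ie})$ to $(a_i,b_i)$ if $i\in J_e$, and to $(0,0)$ otherwise. For each $n\in\mon E(m)$, the term $n[\rho']$ is killed by $a_{J_c}$ or by $b_{J_c}$. But
\[
E(m)[\rho']=m[\rho][(a_i+b_i)/x_i]
\]
has the same monomials as $E(s)$, by~\ref{M2}. So $J_c$ is decisive.

\smallskip
Take a minimal decisive set $J$. If $J$ split into two non-empty parts, Step 2 would make one of them, or $I\setminus J$, decisive. This contradicts minimality or Step 1. So $J$ is a singleton $\{d(s)\}$, and it is the only decisive singleton by Step 1. If $\{i\}$ is decisive for $s$, then $\{\rho(i)\}$ is decisive for any renaming $s[\rho]$, by~\ref{M1}. Lemma~\ref{lem:minor} gives (a).

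For (b), the monomial $m_J$ of Step 1 is killed by $a_J$, so it is renamed to $a$ rather than $b$. If $S$ has tight variables, then $\var(m_J)\subseteq a_I$. Its image under the substitution of Step 1 therefore lies in $TS\{x_{d(s)}\}$. So $s\in S\{x_{d(s)}\}$, and $s=x_{d(s)}$ by idempotence.
\end{proof}

\subsection{Consequences}
\begin{exa}
No projection is commutative, and no projection satisfies the Mal'cev equations $m(x,y,y)=x=m(y,y,x)$. So Theorem~\ref{thm:dict} excludes a law $\law ST$ whenever:
\begin{itemize}
\item $S$ is a theory of groups, rings, modules, semilattices, lattices or convex spaces, with any further operations and equations;
\item $T$ is the list, multiset, finite powerset, non-empty finite powerset or distribution monad.
\end{itemize}
This includes Plotkin's counterexample, Beck's conjecture on Abelian groups and lists~\cite[Counterexample 5.1]{ZM}, and the finite powerset case of Salamanca's result on lattices. It also includes pairs such as groups and distributions, to which none of the theorems of~\cite{ZM} applies.
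\end{exa}

\begin{nonexa}[Part (b) Needs Its Hypothesis]
For any $T$, let an $S$-algebra be a set $A$ with a map $h\colon A\times TA\times TA\to A$ satisfying $h(a,u,u)=a$. This is a finitary theory, with one operation for each pair of $T$-terms. On $TA$, put
\[
h(w,U,V)=T(h(-,\mu U,\mu V))(w).
\]
The monad laws give the conditions of Theorem~\ref{thm:beck}, so there is a law. Yet the idempotent term $h(x,\eta x,\eta y)$ is not a variable, since $h$ can be chosen freely where $u\neq v$.
\end{nonexa}

The exclusion of diagonal terms is exactly what is needed.

\begin{cor}\label{cor:dich}
Suppose every term of $T$ is idempotent and tight. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T$ preserves finite products.
\item There is a law $\law ST$ for every $S$.
\item There is a law $\law{\mathcal P}T$.
\item There is a law $\law ST$ for some $S$ that fails the conclusion of Theorem~\textup{\ref{thm:dict}(a)}.
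\end{enumerate}
\end{cor}
\begin{proof}
A functor preserving finite products sends $S$-algebras to $S$-algebras, and natural transformations between such functors are homomorphisms. So (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (iv).

Under (iv), every term of $T$ is diagonal, by Theorem~\ref{thm:dict}. Idempotence gives $T1=1$, and makes $\star$ a right inverse of the canonical map $T(X\times Y)\to TX\times TY$. It is also a left inverse, since diagonality gives $p(\bar x)\star p(\bar y)=p((x_1,y_1),\dots,(x_k,y_k))$.
\end{proof}

\section{A General Theorem for Unital Terms}\label{sec:units}

The ``lacking abides'' theorem~\cite[Theorem 4.16]{ZM} concerns monads $T$ satisfying (Unit), and monads $S$ with a unital binary term and three further properties. It shows that a law forces $+$ to commute with itself. We drop the three properties and draw a stronger conclusion.

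\begin{thm}[No-Go Theorem: Units]\label{thm:units}
Suppose $S$ has a binary term $*$ and a closed term $1$ with $x*1=x=1*x$, and suppose there is a law $\law ST$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $T$ has tight variables, then any two idempotent terms of $T$ commute.
\item If $T$ satisfies \textup{(Unit)}, then $+$ commutes with every term of $T$, and $T$ is the monad of semimodules over a semiring.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $u\in TX$ and $v\in TY$ be idempotent, with $X$ and $Y$ disjoint. Define $\phi\colon S(X\cup Y)\to SX\times SY$ by $\phi(n)=(n[1/Y],n[1/X])$.

Write $u*z=t[m_j]$, where the $m_j$ are its monomials. Since $(u*z)[1/X]=z$, tightness gives $m_j[1/X]=z$. Put $w_j=m_j[v/z]$. Then $w_j[1/X]=v$, and $w_j[1/Y]$ is the monomial $m_j[1/z]$. By tightness, every monomial $n$ of $w_j$ has $n[1/Y]=m_j[1/z]$. So $T\phi(w_j)$ is $v$ with each $y$ replaced by $(m_j[1/z],y)$.

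As $t[m_j[1/z]]=u*1=u$, we obtain $T\phi(u*v)=u\star v$. Exchanging the roles of the two arguments of $*$ shows that $T\phi(u*v)$ is also $v\star u$ with its coordinates swapped.

\smallskip
(b) We proceed in four steps. The first adapts~\cite[Proposition 4.4]{ZM}.

\step{Step 1: closed terms.}
Let $e\in T\emptyset$. Since $(e*z)[1/z]=e$ has no monomials, neither has $e*z$. So $e*z=e$, and likewise $z*e=e$. Hence $e=e*0=0$. Thus $0$ is the only term without monomials.

\step{Step 2: the monomials of $x*(c+d)$.}
Substituting $1$ for $x$ gives $c+d$. So each monomial $m(x,c,d)$ has a \emph{colour} $m(1,c,d)\in\{c,d\}$, and replacing the monomials by their colours gives $c+d$.

Suppose $m$ has colour $c$. Then $m(1,0,1)=0$, so $m(x,0,1)=0$. By~\ref{M2}, the monomials of $m(x,1,0)$ are among those of $x*(1+0)=x$. So $m(x,1,0)=f(x)$ for a unary $T$-term $f$. As $f(1)=m(1,1,0)=1$, we get $m(x,1,0)=x$. Colour $d$ is symmetric.

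\step{Step 3: separating $c$ from $d$.}
For $w\in TS(X\cup\{c,d\})$, write $w_1=w[1/c,0/d]$ and $w_2=w[0/c,1/d]$. Let $\iota_1,\iota_2\colon TSX\to T(SX\sqcup SX)$ be induced by the two inclusions. Let $\Phi$ be the $T$-homomorphism given on monomials by
\[
\Phi(n)=\iota_1(n_1)+\iota_2(n_2).
\]
If $w_2=0$, the same holds for all monomials of $w$, so $\Phi(w)=\iota_1(w_1)$. The symmetric statement also holds. So for $u\in TX$, Step 2 shows that $\Phi(m(u,c,d))$ is $\iota_1u$ or $\iota_2u$, according to the colour of $m$. Hence
\[
\Phi(u*(c+d))=\iota_1u+\iota_2u.
\]

Next write $u*z=t[n^j]$, where the $n^j$ are its monomials. Each $n^j[1/z]$ is a variable $x_{k(j)}\in X$, and $t[x_{k(j)}]=u$. For any $w$, setting the second copy of $SX$ to $0$ in $\Phi(w)$ gives $\iota_1(w_1)$, because this holds for monomials. The symmetric statement holds as well. For $w=n^j[(c+d)/z]$ we have $w_1=w_2=x_{k(j)}$. By regularity, it follows that $\Phi(w)=q_j(\iota_1x_{k(j)},\iota_2x_{k(j)})$ for a binary $T$-term $q_j$ with unit $0$. Comparing the two calculations of $\Phi(u*(c+d))$ gives
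\begin{equation}\label{eq:add}
u(\bar x)+u(\bar y)=t[q_j(x_{k(j)},y_{k(j)})].
\end{equation}

\step{Step 4: conclusion.}
Apply~\eqref{eq:add} to $u=x_1\oplus x_2$, where $\oplus$ is any binary $T$-term with unit $0$, and set $x_2=y_1=0$. This gives $x_1+y_2=x_1\oplus y_2$. So $+$ is the only such term, and every $q_j$ equals $+$. For arbitrary $u$, equation~\eqref{eq:add} now reads $u(\bar x)+u(\bar y)=u(\bar x+\bar y)$.

Taking $u$ to be $+$, the Eckmann--Hilton argument~\cite{EH} shows that $+$ is associative and commutative. Every term is then uniquely a sum of additive unary terms, namely $u(\bar x)=\sum_i u(0,\dots,x_i,\dots,0)$. So $T$ is the theory of semimodules over its semiring of unary terms.
\end{proof}

We obtain a converse to Theorem~\ref{thm:mm}.

\begin{cor}\label{cor:iff}
Let $S$ be the theory of a binary operation with a unit, optionally associative and optionally commutative. Let $T$ either satisfy \textup{(Unit)}, or have tight variables and only idempotent terms. Then there is a law $\law ST$ if and only if $T$ is commutative.
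\end{cor}
\begin{proof}
By Theorems~\ref{thm:mm} and~\ref{thm:units}, it remains to show that, under (Unit), a law makes any two unary $T$-terms $f,g$ commute.

Since $S$ is regular, a monomial of $x*(c+d)$ of colour $c$ does not contain $d$. It is therefore a monomial of $x*(c+0)$, and equals $x*c$. So $x*(c+d)=x*c+x*d$, and symmetrically $*$ distributes over $+$ on the other side.

Consider the monomials of $f(1)*z$. Each contains $z$, because $f(1)*0=0$. None contains $z$ twice, because otherwise $f(1)*(c+d)=f(1)*c+f(1)*d$ would have a monomial containing both $c$ and $d$. So each is $z$, and setting $z=1$ shows that $f(1)*z=f(z)$. Symmetrically, $z*g(1)=g(z)$. Hence $f(g(1))=f(1)*g(1)=g(f(1))$.
\end{proof}

\subsection{Concerning Regularity}
One would like to delete regularity and tightness from Theorems~\ref{thm:dict} and~\ref{thm:units}. The resulting statements are false.

\begin{counter}\label{cex}
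There is a law $\law ST$ in each of these situations:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T$ is the free group monad, and $S$ is a suitable theory with a unital binary term.
\item $T$ is the monad of rational vector spaces, and $S$ is a suitable theory with a commutative idempotent binary term.
\end{enumerate}
\end{counter}
\begin{proof}
Write the group operation of $T$ additively in both cases. Let $\mathcal V$ be the variety with a binary operation $*$ and a constant $1$, subject to the unit laws in case (i), and to commutativity and idempotence in case (ii).

For $A\in\mathcal V$, define an operation $\cdot$ on $TA$ as follows. In case (i), let $u\cdot v=T(*)(u\star v)$. In case (ii), let
\[
u\cdot v=\tfrac12(u+v)-\tfrac12B(u-v,u-v),
\]
where $B$ is bilinear with $B(\eta a,\eta b)=\eta(a*b)-\frac12(\eta a+\eta b)$. In both cases $\cdot$ is natural in $A$, we have $(TA,\cdot,\eta1)\in\mathcal V$, and $\eta a\cdot\eta b=\eta(a*b)$.

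Let an $S$-algebra be an algebra $A\in\mathcal V$ with a map $h\colon TA\times TA\to A$ such that $h(\eta a,\eta b)=1$, and
\[
\text{(i)}\ \ h(u,\eta1)=h(\eta1,u)=1,\qquad
\text{(ii)}\ \ h(u,u)=1,\ \ h(u,v)=h(v,u).
\]
This is a finitary theory. It is consistent, since $h$ may be constantly $1$.

Suppose a set $C$ is both a $\mathcal V$-algebra and a $T$-algebra, with evaluation $\epsilon\colon TC\to C$. Then
\[
h(u,v)=-\epsilon(u\cdot v)+(\epsilon u*\epsilon v)+1
\]
makes $C$ an $S$-algebra, and any map preserving both structures preserves $h$. For an $S$-algebra $A$, apply this to $C=TA$, with constant $\eta1$ and with
\[
u*v=u\cdot v+\eta h(u,v)-\eta1 .
\]
The conditions on $h$ ensure that this is a $\mathcal V$-algebra and that $\eta$ preserves $*$.

For a homomorphism $f$, the map $Tf$ preserves both structures. So does $\mu$, since
\[
\mu(U*V)=\mu(U\cdot V)+h(U,V)-\eta1=\mu U*\mu V .
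\]
Finally $\eta$ preserves $h$, since $h(T\eta\,u,T\eta\,v)=-(u\cdot v)+(u*v)+\eta1=\eta h(u,v)$. Theorem~\ref{thm:beck} gives the law.
\end{proof}

\section{All Equational Obstructions for the List Monad}\label{sec:list}

Theorems~\ref{thm:dict} and~\ref{thm:units} each identify equations of $S$ that rule out a law. For $T=L$ we can identify all such equations.

\begin{thm}[No-Go Theorem: Lists]\label{thm:list}
If there is a law $\law SL$, then there is a monad morphism $S\Rightarrow(-)_\bot$.
\end{thm}
\begin{proof}
Write $+$ for concatenation and $0$ for the empty list. Terms of the composite are lists of monomials.

Let $s\in SI$ with $I$ finite, and let $\mathbf X=(X_i)_{i\in I}$ be non-empty lists of variables, with all the variables distinct. A \emph{point} $k$ chooses an entry $k_i$ from each $X_i$. Setting all unchosen variables to $0$ turns the list $s(\mathbf X)$ into the single monomial $s(k)$. So exactly one entry of $s(\mathbf X)$ is not sent to $0$. We say that it \emph{survives} at $k$, and denote its position by $\pi(k)$.

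Let $s_i(a,b)$ denote $s$ with $a+b$ substituted at position $i$. It has two points, one through $a$ and one through $b$. Say that $i$ \emph{splits} $s$ if their survivors are in different positions. Equivalently, every entry of $s_i(a,b)$ is killed by $a$ or by $b$.

\step{Step 1: $\pi(k)=\pi(k')$ if and only if $k_i=k'_i$ for every $i$ that splits $s$.}
For the ``if'' direction, we may assume that $k$ and $k'$ differ at a single $i$, which does not split $s$. Setting all variables outside $k$ and $k'$ to $0$ gives a copy of $s_i(a,b)$. One of its entries survives at both points, and so does the entry of $s(\mathbf X)$ from which it arose.

Conversely, suppose $i$ splits $s$ and $k_i\ne k'_i$. Cut $X_i=X'+X''$ between $k_i$ and $k'_i$. Then $s(\mathbf X)$ is a substitution instance of $s_i(a,b)$, so each of its entries is killed by $X'$ or by $X''$. No entry can survive at both points.

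\step{Step 2: at most one index splits $s$.}
Suppose $i\neq j$ both do. Take $X_i=a+b$ and $X_j=c+d$, and let the other lists be singletons. By Step 1, the four points have four different survivors.

The list $s(\mathbf X)$ arises from $s_i(a,b)$ by substituting $c+d$ at position $j$, which turns each entry into a block of consecutive entries. The survivors at $(a,c)$ and $(a,d)$ lie in the block of the survivor at $a$, since all other blocks are killed by $b$. Likewise, those at $(b,c)$ and $(b,d)$ lie in the block of the survivor at $b$, which is a different block. So the two leftmost survivors belong to points that agree at $i$. By symmetry these points also agree at $j$, which is a contradiction.

\smallskip
Define $\delta(s)$ to be the index that splits $s$, or $\bot$ if there is none. Clearly $\delta(x)=x$ for a variable $x$.

\step{Step 3: $\delta$ respects substitution.}
Let $r^i\in SJ$ for $i\in I$, put $w=s[r^i/i]$, and fix $j\in J$. Choose $X_i$ of the same length as the list $r^i_j(a,b)$. Let $k_i$ and $k'_i$ be the variables of $X_i$ in the positions of its survivors at $a$ and at $b$.

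Then $w_j(a,b)$ arises from $s(\mathbf X)$ by substituting the entries of the lists $r^i_j(a,b)$ for the variables. These entries are monomials, so positions are preserved. Setting $b=0$ sends the entry substituted for $k_i$ to a monomial, and all other entries to $0$. So the survivor of $w_j(a,b)$ at $a$ is in position $\pi(k)$. Similarly, the survivor at $b$ is in position $\pi(k')$.

By Step 1, $j$ splits $w$ if and only if some $i$ splits $s$ and $j$ splits $r^i$. Thus $\delta(w)=\delta(r^{\delta(s)})$, read as $\bot$ when $\delta(s)=\bot$. So $\delta$ is a morphism of finitary monads.
\end{proof}

\begin{cor}\label{cor:list}
For a set $E$ of equations in any signature, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some theory $S$ with terms satisfying $E$ has a law $\law SL$.
\item $E$ can be satisfied, on a set with at least two elements, by interpreting each operation as a projection or as one fixed constant.
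\end{enumerate}
\end{cor}
\begin{proof}
Condition (ii) says that terms of the maybe monad satisfy $E$. So (i) implies (ii) by Theorem~\ref{thm:list}. The converse holds because there is a law $\law{(-)_\bot}T$ for every $T$.
\end{proof}

\begin{exa}
The equation $x*1=x$ forces $*$ to be the first projection, and $1*x=x$ forces it to be the second. So there is no law $\law LL$, as first shown in~\cite{ZM}. In the same way, each of the following pairs of equations rules out a law $\law SL$, whatever else holds in $S$:
\begin{itemize}
\item $x-0=x$ and $x-x=0$;
\item $1*x=x$ and $0*x=0$;
\item $l(x*y)=x$ and $r(x*y)=y$.
\end{itemize}
\end{exa}

\section{The Extended Boom Hierarchy: a Complete Classification}\label{sec:boom}

The extended Boom hierarchy consists of the sixteen theories of one binary operation subject to a subset of four axioms: a two-sided unit ($\B U$), associativity ($\B A$), commutativity ($\B C$) and idempotence ($\B I$). Thus $\B{UA}$ gives lists, and $\emptyset$ gives non-empty binary trees. All sixteen theories are regular. We call a theory \emph{plain} if it has neither $\B U$ nor $\B I$. We write $*$ and $1$ for the operations of $S$, and $+$ and $0$ for those of $T$.

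\begin{thm}\label{thm:boom}
Of the 256 pairs in the extended Boom hierarchy, exactly the 61 marked \yes{} in Table~\ref{tab:boom} have a law $\law ST$.
\end{thm}

\begin{table}[ht]
\caption{Laws of type row $\circ$ column $\Rightarrow$ column $\circ$ row. The last row stands for $\B{CI}$, $\B{ACI}$, $\B{UI}$, $\B{UCI}$, $\B{UAI}$ and $\B{UACI}$. Entries marked $\dagger$ are recorded as positive in~\cite{ZM}.}\label{tab:boom}
\footnotesize\setlength{\tabcolsep}{2.6pt}
\begin{tabular}{l|cccccccc|cccccccc}
\toprule
 &$\emptyset$&$\B I$&$\B C$&$\B{CI}$&$\B A$&$\B{AI}$&$\B{AC}$&$\B{ACI}$&$\B U$&$\B{UI}$&$\B{UC}$&$\B{UCI}$&$\B{UA}$&$\B{UAI}$&$\B{UAC}$&$\B{UACI}$\\
\midrule
$\emptyset$&\yes&\yes&\yes&\no&\yes&\yes&\yes&\yes&\yes&\no&\no&\no&\yes&\no&\yes&\yes\\
$\B C$, $\B{AC}$&\yes&\yes&\yes&\no&\yes&\yes&\yes&\yes&\no&\no&\no&\no&\no&\no&\yes&\yes\\
$\B A$&\yes&\yes&\no&\no&\yes&\yes&\yes&\yes&\no&\no&\no&\no&\no&\no&\yes&\yes\\
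$\B U$, $\B{UA}$&$\times^\dagger$&\no&\no&\no&\yes&\no&\yes&\yes&\no&\no&\no&\no&\no&\no&\yes&\yes\\
$\B{UC}$, $\B{UAC}$&$\times^\dagger$&\no&\no&\no&\no&\no&\yes&\yes&\no&\no&\no&\no&\no&\no&\yes&\yes\\
$\B I$&\yes&\no&\yes&\no&\yes&\no&\yes&\no&\no&\no&\no&\no&\no&\no&\no&\no\\
$\B{AI}$&\yes&\no&\no&\no&\yes&\no&\no&\no&\no&\no&\no&\no&\no&\no&\no&\no\\
other&\no&\no&\no&\no&\no&\no&\no&\no&\no&\no&\no&\no&\no&\no&\no&\no\\
\bottomrule
\end{tabular}
\end{table}

Table 6 of~\cite{ZM} has 103 open entries, although the accompanying text counts 93. Of these, 24 are positive and 79 are negative. Four entries recorded there as positive are refuted by Proposition~\ref{prop:plain2}. In particular, there is no law $\law LT$ when $T$ is the monad of non-empty binary trees.

\subsection{The Positive Entries}
We use Theorem~\ref{thm:beck}. In (2)--(6) we define $*$ on $TA$ for an $S$-algebra $A$. Naturality, and the fact that $\eta$ is a homomorphism, are immediate in each case. We write $U,V$ for elements of $TTA$.

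\begin{enumerate}[leftmargin=2em]
\item \emph{$S$ lacks $\B I$, and $T$ has $\B A$ and $\B C$ (32 entries).} This is Theorem~\ref{thm:mm}.

\item \emph{$S$ is plain and $T\in\{\emptyset,\B I,\B A,\B{AI}\}$, or $S\in\{\B C,\B{AC}\}$ and $T=\B C$ (18 entries).}
Each $S$-algebra has a natural $T$-algebra structure $e_A\colon TA\to A$. It is given by $a+b=a$ in the first case, and by $a+b=a*b$ in the second. Put $u*v=\eta(e_Au*e_Av)$. Associativity and commutativity are inherited from $A$. Since $e_A$ preserves $*$, naturality gives $e_Ae_{TA}=e_A\circ Te_A=e_A\mu$. So
\[
\mu(U*V)=e_{TA}U*e_{TA}V=\mu U*\mu V .
\]

\item \emph{$S\in\{\emptyset,\B I\}$ and $T$ is plain (5 further entries).}
Put $\eta a*\eta b=\eta(a*b)$, and $u*v=v$ in all other cases. This preserves idempotence. If $U$ and $V$ are both single leaves, then $\mu(U*V)=\mu U*\mu V$ trivially. Otherwise one of $\mu U$ and $\mu V$ is not a leaf, and both sides equal $\mu V$.

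\item \emph{$S=\B{AI}$ and $T\in\{\emptyset,\B A\}$ (2 entries).}
Let $\ell u$ be the leftmost leaf of $u$. Let $u*v$ be $v$ with its leftmost leaf changed to $\ell u*\ell v$. This is associative and idempotent. Both $\mu(U*V)$ and $\mu U*\mu V$ are $\mu V$ with its leftmost leaf changed to $\ell\ell U*\ell\ell V$.

\item \emph{$S\in\{\B U,\B{UA}\}$ and $T=\B A$ (2 entries).}
Put
\[
[a_1,\dots,a_n]*[b_1,\dots,b_m]=[a_1,\dots,a_{n-1},a_n*b_1,b_2,\dots,b_m],
\]
with unit $[1]$. This is associative when $A$ is. Both $\mu(U*V)$ and $\mu U*\mu V$ concatenate all the entries, multiplying only the last one of $\mu U$ with the first one of $\mu V$.

\item \emph{$S=\emptyset$ and $T\in\{\B U,\B{UA}\}$ (2 entries).}
If $u$ has leaves $a_1,\dots,a_n$ from left to right, let $\phi_u(b)=a_1*(a_2*\cdots(a_n*b))$. Let $\phi_0$ be the identity. Put $u*v=T(\phi_u)(v)$. Then $\phi_U=T(\phi_{\mu U})$, so naturality of $\mu$ gives $\mu(U*V)=T(\phi_{\mu U})(\mu V)=\mu U*\mu V$.
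\end{enumerate}

The existence of a law in (5) for $S=\B{UA}$ is due to Manes and Mulry~\cite{MM1}, and some cases of (2) are also theirs~\cite{MM1,MM2}. Construction (6) is close in spirit to the extension of a magma product to a free group in~\cite{AEM}.

\subsection{Negative Entries Where $T$ Has a Unit or Is Idempotent}
From now on we suppose that a law exists, and put
\[
P(x,y,z)=(x+y)*z,\qquad Q(x,y,z)=x*(y+z).
\]
Reversing the arguments of $*$ gives another law and exchanges the roles of $P$ and $Q$. We refer to this as \emph{mirror symmetry}.

\begin{lem}\label{lem:nocomm}
If $T$ lacks $\B A$ or lacks $\B C$, then no two binary terms $t,t'$ of $T$, each containing both of its variables, commute.
\end{lem}
\begin{proof}
We must separate $t(t'(a,b),t'(c,d))$ from $t'(t(a,c),t(b,d))$.

If $T$ lacks $\B C$, the order in which variables first occur is an invariant of terms. The first two variables form $\{a,b\}$ or $\{c,d\}$ in one term, and $\{a,c\}$ or $\{b,d\}$ in the other.

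If $T$ lacks $\B A$, take a commutative idempotent operation with unit $0$ on the set $\{0,a,b,c,d,r,k\}$, in which $a+b=c+d=r$, $a+c=b+d=k$, and both $r$ and $k$ absorb each of $a,b,c,d$. The two terms evaluate to $r$ and $k$.
\end{proof}

If $S$ has $\B I$, and $T$ has $\B U$ or $\B I$, then Theorem~\ref{thm:dict}(b) excludes a law. This gives 96 entries. If $S$ has $\B U$ but not $\B I$, and $T$ has $\B U$ or $\B I$ but lacks $\B A$ or $\B C$, then Theorem~\ref{thm:units} and Lemma~\ref{lem:nocomm} exclude a law. This gives 36 entries. The next two propositions treat plain $S$, giving 16 and 10 entries.

\begin{prop}
There is no law if $S$ is plain and $T\in\{\B{CI},\B{UI},\B{UCI},\B{UAI}\}$.
\end{prop}
\begin{proof}
Since $P(x,x,z)=x*z$, each monomial of $P$ is $x*z$ or $y*z$. So $P=t(x*z,y*z)$ for a binary $T$-term $t$. Both variables occur in $t$. This follows from the symmetry of $P$ if $T=\B{CI}$, and from setting $x$ or $y$ to $0$ otherwise. Likewise $Q=t'(x*y,x*z)$. Expanding $(a+b)*(c+d)$ in both orders shows that $t$ and $t'$ commute, contradicting Lemma~\ref{lem:nocomm}.
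\end{proof}

\begin{prop}
Let $S$ be plain and $T\in\{\B U,\B{UC},\B{UA}\}$. If there is a law, then $S=\emptyset$ and $T\neq\B{UC}$.
\end{prop}
\begin{proof}
Every term of the composite is $0$, or a tree or list with monomials at its leaves. Every monomial contains a variable, so $0*0=0$. As $P(x,0,z)=x*z$, exactly one leaf $m$ of $P$ is not killed by $y$, and $m[0/y]=x*z$. Likewise exactly one leaf $m'$ is not killed by $x$, and $m'[0/x]=y*z$.

Put $\alpha(x)=x*0$ and $\beta(y)=0*y$. Any product $u*v$ arises by substituting monomials into $t*t'$, where $t,t'$ are $T$-terms with all their variable occurrences distinct. By setting other variables to $0$, we see:
\begin{itemize}
\item[($*$)] Every variable of $t$ occurs in $t*t'$ if $\alpha\neq0$ or $t'\neq0$. Every variable of $t'$ occurs in $t*t'$ if $\beta\ne0$ or $t\neq0$.
\end{itemize}

\step{Case 1: $\alpha=\beta=0$.}
A variable kills a monomial exactly when it occurs in it. So $m=x*z$, $m'=y*z$, and all other leaves of $P$ contain both $x$ and $y$. Deleting these other leaves gives $t(x*z,y*z)$, where $t$ is $+$ or its reverse. Similarly $Q$ gives $t'(x*y,x*z)$.

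In $(a+b)*(c+d)$, delete every leaf that contains both $a$ and $b$, or both $c$ and $d$. Expand the product first as $P(a,b,c+d)$. A leaf of $P$ other than $m$ and $m'$ yields a term killed by $a$ and by $b$, which is deleted entirely. What remains is
\[
t(t'(a*c,a*d),\,t'(b*c,b*d)).
\]
The other expansion gives $t'(t(a*c,b*c),t(a*d,b*d))$. This contradicts Lemma~\ref{lem:nocomm}.

\step{Case 2: exactly one of $\alpha,\beta$ is $0$.}
By mirror symmetry, let $\alpha=0$. Then $S$ is not commutative. If $S$ were associative, we would have $x*\beta(z)=\alpha(x)*z=\beta(z)$, although $x$ occurs on the left by ($*$). So $S=\emptyset$.

By ($*$), $u*v=0$ exactly when $v=0$. So a set of variables kills a monomial exactly when it contains the last letter. The leaf $m$ is killed by $\{y,z\}$ but not by $y$, so it ends in $z$, and it is the only leaf of $P$ that does. If $T=\B{UC}$, then swapping $x$ and $y$ fixes $P$, and hence fixes $m$. This is impossible in a free magma, because $x$ occurs in $m$.

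\step{Case 3: $\alpha\neq0$ and $\beta\neq0$.}
Let $\deg u$ be the total number of variable occurrences in $u$. By ($*$),
\[
\deg(u*v)\ge\deg u+\deg v .
\]
So a monomial killed by a variable contains no other variable. As $m'$ contains $z$, it is not killed by $y$, and so it is the leaf $m$. Any other leaf would be killed by $x$ and by $y$, which is impossible. Thus $P$ is a single monomial containing $x$, $y$ and $z$. By mirror symmetry, so is $Q$.

Let $r$ be a monomial in three variables, and suppose that setting one of them to $0$ gives a term $r_0$ of degree $2$. Evaluate $r_0$ from the leaves upwards. At least one step multiplies a non-zero value $w$ by $0$, giving $\alpha(w)$ or $\beta(w)$. We have $\deg\alpha(w)\geq\deg\alpha\cdot\deg w$, and similarly for $\beta$. The two remaining variables already contribute degree $2$, so each such step applies a term of degree $1$, which is the identity. Hence $\alpha$ or $\beta$ is the identity, and $r_0$ is a monomial.

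Applying this to $P(x,0,z)=x*z$ shows that $\alpha$ or $\beta$ is the identity. Then $P(x,y,0)=x+y$ or $Q(0,y,z)=y+z$. These have degree $2$ and are not monomials, which is a contradiction.
\end{proof}

\subsection{Negative Entries Where $T$ Is Plain}
Let $|u|$ be the number of leaves of $u$ as a $T$-term. Substitution never decreases $|u|$, and substituting monomials preserves it. The following combination is impossible, because it makes $(a+b)*(c+d)$ equal to both $a+b$ and $c+d$:
\begin{equation}\label{eq:bad}
(P=x+y\text{ and }Q=y+z)\quad\text{or}\quad(P=z\text{ and }Q=x).
\end{equation}
The last two propositions give 26 and 11 entries.

\begin{prop}
Let $S$ have $\B I$ and let $T$ be plain. If there is a law, then $S=\B I$, or else $S=\B{AI}$ and $T$ lacks $\B C$.
\end{prop}
\begin{proof}
Idempotence gives $|(a+b)*(c+d)|=2$ and $P(x,y,x+y)=x+y$. So $|P|\le2$, and likewise $|Q|\le 2$. Thus terms with at most two leaves are closed under $*$, and for such terms $|u*v|$ depends only on $|u|$ and $|v|$.

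If $|P|=|Q|=2$, then $|u*v|=\max(|u|,|v|)$. Both monomials of $P$ stay monomials when $x+y$ is substituted for $z$, so neither contains $z$. Hence $P=P(x,y,x+y)=x+y$. Likewise $Q=y+z$, which is~\eqref{eq:bad}. If $S$ had a unit, then $P(x,y,1)=x+y$ and $Q(1,y,z)=y+z$ would put us in this case. So $S$ has no unit.

If $|P|=|Q|=1$, then $|u*v|=\min(|u|,|v|)$. As $P(x,y,x+y)$ has two leaves, only $z$ occurs in $P$, and so $P=z$. Likewise $Q=x$, which is~\eqref{eq:bad}.

So $|P|\neq|Q|$, and $S$ is not commutative. It remains to exclude $S=\B{AI}$ with $T$ having $\B C$. By mirror symmetry, let $|P|=1$ and $|Q|=2$. The monomial $P$ is symmetric in $x$ and $y$. The order of first occurrences is an invariant in $\B{AI}$, so neither variable occurs, and $P=z$. But then
\[
x*w=x*((y+z)*w)=Q*w=w,
\]
a contradiction.
\end{proof}

\begin{prop}\label{prop:plain2}
There is no law in any of these cases:
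\begin{enumerate}[label=\textup{(\roman*)}]
\item $S\in\{\B U,\B{UC},\B{UA},\B{UAC}\}$ and $T\in\{\emptyset,\B C\}$;
\item $S\in\{\B{UC},\B{UAC}\}$ and $T=\B A$;
\item $S=\B A$ and $T=\B C$.
\end{enumerate}
\end{prop}
\begin{proof}
We first show that in every case
\begin{equation}\label{eq:shape}
P=m_1(x,z)+m_2(y,z),\qquad Q=n_1(y,x)+n_2(z,x),
\end{equation}
where each of $m_i(a,b)$ and $n_i(a,b)$ is one of $a$, $a*b$ and $b*a$. By mirror symmetry it suffices to treat $P$.

\step{Cases \textup{(i)} and \textup{(ii)}.}
From $P(x,y,1)=x+y$ we get $P=m_1(x,z)+m_2(y,z)$, where each $m_i$ contains its first variable exactly once. Since $|u*z|=|u*1|=|u|$, we have $|u*v|\ge|u|$, and likewise $|u*v|\geq|v|$.

Put $w=c+d$. If $z$ occurred twice in $m_i$, then $m_i(1,z)$ would have a subterm $z*z$, and so $|m_i(1,w)|\ge|w*w|$. This is impossible, because
\[
|w*w|=|(1+1)*w|=|m_1(1,w)|+|m_2(1,w)|.
\]

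\step{Case \textup{(iii)}.}
Monomials are words, and $P$ is symmetric in $x$ and $y$. Suppose $|P|=1$, so that $P=z^k$. Then $xw^k=x*((y+z)*w)=Q*w$. If $Q$ is a sum, the right side is $w^k$, which is absurd. Otherwise $Q=x^l$ and $xw^k=x^lw$. Then $k=l=1$, which is~\eqref{eq:bad}. So $|P|\geq2$, and by mirror symmetry $|Q|\ge2$. Hence a product is a monomial only if both factors are.

Write $P=P_1+P_2$. Associativity gives
\[
P(P_1,P_2,w)=P(x,y,zw).
\]
If $x$ and $y$ did not occur in $P$, then $z$ would occur on the right only. So both occur. The right side has $|P|$ leaves, so every monomial of $P$ stays a monomial on the left. Hence $P_1$ and $P_2$ are monomials.

Swapping $x$ and $y$ cannot fix both of them, so it exchanges them. Suppose each has $e\geq1$ letters from $\{x,y\}$. The displayed equation gives $e^2=e$, so $e=1$. We may take $P_1=z^ixz^j$ and $P_2=z^iyz^j$. The equation then gives $w^iz^ixz^jw^j=(zw)^ix(zw)^j$. So $i=0$ and $j\le1$, which proves~\eqref{eq:shape}.

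\step{The contradiction.}
Expanding $(a+b)*(c+d)$ in both ways gives
\[
m_1(a,c+d)+m_2(b,c+d)=n_1(c,a+b)+n_2(d,a+b).
\]
If $T\in\{\emptyset,\B C\}$, a sum determines its two summands up to order. Neither summand on the right contains both $c$ and $d$. By~\eqref{eq:shape}, a summand on the left contains both unless its $m_i$ is just the first variable. So $P=x+y$. Likewise $Q=y+z$, which is~\eqref{eq:bad}.

In case (ii), commutativity of $S$ gives $n_i=m_i$, and there are four possibilities. Writing $*$ as juxtaposition, they make $(a+b)*(c+d)$ equal to the lists
\[
a+b,\qquad ac+d+b,\qquad a+c+bd,\qquad ac+ad+bc+bd .
\]
None is invariant under exchanging $(a,b)$ with $(c,d)$, as commutativity of $*$ requires.
\end{proof}

We have obtained $96+36+16+10+26+11=195$ negative entries and 61 positive ones. This proves Theorem~\ref{thm:boom}.

\section{Conclusion}

Table~\ref{tab:summary} lists the general theorems, with the hypotheses that each one uses. In every row we assume a law $\law ST$.

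\begin{table}[ht]
\caption{Hypotheses and conclusions.}\label{tab:summary}
\footnotesize
\begin{tabular}{llll}
\toprule
Theorem & On $S$ & On $T$ & Conclusion\\
\midrule
\ref{thm:dict}(a) & none & (Idem) or (Unit) & idempotent terms map to projections\\
\ref{thm:dict}(b) & tight variables & (Idem) or (Unit) & idempotent terms are projections\\
\ref{thm:units}(a) & unital term & tight variables & idempotent terms of $T$ commute\\
\ref{thm:units}(b) & unital term & (Unit) & $T$ is a semimodule monad\\
\ref{thm:list} & none & $T=L$ & $S$ maps to the maybe monad\\
\bottomrule
\end{tabular}
\end{table}

For monads $T$ satisfying (Idem) or (Unit), the obstructions given by equations between idempotent terms are now known exactly. For the list monad, all equational obstructions are known. We do not have an analogue of Corollary~\ref{cor:list} for the multiset, finite powerset or distribution monads. The maybe monad cannot play the same role there, because each of these has a law with the list monad in the role of $S$. Our theorems also do not subsume Theorems 3.21, 4.6, 5.2 and 5.6 of~\cite{ZM}, which apply to some monads $T$ satisfying neither (Idem) nor (Unit).

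\end{document}
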